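# One vertex per pawn suffices: completing the complexity classification of pawn games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Ghorpade and Guha proved that always-grabbing pawn games are EXPTIME-complete when pawns may own several vertices. We prove that they are EXPTIME-complete even when every pawn owns exactly one vertex. Under this restriction, their other three mechanisms are all solvable in polynomial time. We also settle the two other unclassified cases, including their open problem on $k$-grabbing, and show that optional grabbing is EXPTIME-complete with two vertices per pawn.

## 1. Known and new results

### The model

A *pawn game* [AGG] is played on a finite directed graph in which each vertex is *owned* by at least one pawn. A configuration $(v,P)$ gives the position $v$ of a token and the set $P$ of pawns *held* by Player 1. Player 2 holds the other pawns. The *mover* is Player 1 if $P$ contains an owner of $v$, and Player 2 otherwise. Player 1 wins if and only if the token reaches a target.

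In each round the mover moves the token along an edge. Pawns are then transferred by one of four mechanisms.

- **Always grabbing.** The other player must grab one of the mover's pawns.
- **Optional grabbing.** The other player may grab one of the mover's pawns.
- **Grab-or-give.** The other player must grab one pawn from the mover or give one to the mover.
- **$k$-grabbing.** Player 1 may grab a pawn, at most $k$ times in the whole play.

Ownership is of one of three kinds: a bijection between pawns and vertices (**OVPP**), one owner for each vertex (**MVPP**), or unrestricted (**OMVPP**). The problem is to decide whether Player 1 wins from a given configuration.

### Previous results

The best results I know are those of Avni, Ghorpade and Guha [AGG].

- All twelve problems are in EXPTIME, and the $k$-grabbing problems are in PSPACE.
- OVPP optional grabbing, OVPP $k$-grabbing and MVPP grab-or-give are in P.
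- MVPP optional grabbing and MVPP always grabbing are EXPTIME-complete. The reductions use pawns that own four or more vertices.
- OMVPP $k$-grabbing is PSPACE-complete. MVPP $k$-grabbing is NP-hard, and its exact complexity is posed as an open problem.

OVPP always grabbing and OMVPP grab-or-give are not classified there. I know of no later work closing these gaps, although I could not search the literature.

### New results

**Theorem 1 (main theorem).** OVPP always-grabbing games are EXPTIME-complete.

**Theorem 2.** MVPP optional-grabbing games are EXPTIME-complete even if each pawn owns at most two vertices.

**Theorem 3.** OMVPP grab-or-give games are EXPTIME-complete even if each vertex has at most two owners.

**Theorem 4.** MVPP $k$-grabbing games are PSPACE-complete even if each pawn owns at most two vertices and the graph is acyclic apart from loops at two sinks.

In Theorems 2–4, lowering the ownership bound from two to one gives a problem in P. All twelve cases are now classified, with new entries in bold:

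| | OVPP | MVPP | OMVPP |
|---|---|---|---|
| Always grabbing | **EXPTIME-complete** | EXPTIME-complete | EXPTIME-complete |
| Optional grabbing | in P | EXPTIME-complete, **even with two vertices per pawn** | EXPTIME-complete |
| Grab-or-give | in P | in P | **EXPTIME-complete** |
| $k$-grabbing | in P | **PSPACE-complete** | PSPACE-complete |

The upper bounds are those quoted above, so only hardness needs proof.

I borrow three elementary devices from [AGG]: edges to sinks that force a particular mover, a short path on which the first mover loses, and isolated spare pawns. Theorem 4 is a short modification of their QBF reduction. The main new ingredient is the counting construction of Section 3.

## 2. Conventions

Write $\bar j=3-j$. Each constructed graph has two vertices $g_1,g_2$ whose only outgoing edges are self-loops. The target is $g_1$, so reaching $g_j$ wins for Player $j$.

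### The formula game

We use the following result.

**Theorem (Stockmeyer and Chandra [SC], game $G_6$).** The following problem is EXPTIME-complete. The input is a CNF formula $F$ over disjoint variable sets $X_1,X_2$, an initial assignment $\alpha_0$, and a starting player $j_0$. The players alternate turns, and Player $j$ changes at most one variable of $X_j$ in a turn. Decide whether Player 1 can force $F$ to be true at some time.

By adding unused variables, we assume that $X_1$ and $X_2$ are nonempty. We use an equivalent winning rule: before every turn Player 1 may *stop*, and he wins exactly the plays in which he stops while $F$ is true. Call this the *formula game*.

This is a finite reachability game, so one player has a winning strategy. It therefore suffices, in each reduction, to show that the winner $i$ of the formula game wins the pawn game. In such arguments "we" are Player $i$ and "the opponent" is Player $\bar i$.

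### Typed vertices and links

Some vertices are declared to be 1-vertices or 2-vertices. These are the *typed* vertices. Every $j$-vertex has an *escape edge* to $g_{\bar j}$, which we do not list again. Thus Player $\bar j$ wins on becoming the mover at a $j$-vertex.

A *link* $u\Rightarrow v$ between typed vertices is a single edge if their types differ. If their types agree, it is a two-edge path through a fresh vertex of the other type. A link to a path ends at the path's first vertex, and a link from a path starts at its last vertex. In all constructions, edges between typed vertices join opposite types.

The three EXPTIME reductions share the following parts:

- for $j=1,2$, a 1-vertex $q_j$ and a $j$-vertex $d_j$, with $q_j\Rightarrow d_j$;
- a 2-vertex $\mathit{ev}$, with an edge to a 1-vertex $v_C$ for each clause $C$.

The token starts at $q_{j_0}$. At $q_j$ Player 1 decides whether to stop, and at $d_j$ Player $j$ takes a turn.

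Under always or optional grabbing with unique owners, a player can always become the mover at a vertex to which the other player has just moved. He grabs its pawn if he does not hold it, and otherwise any legal action works. We call this *taking* the vertex. Under these two mechanisms nobody can give a pawn away.

## 3. Proof of Theorem 1

We identify each pawn with its vertex. The difficulty is that a bit stored in a pawn must now be written and read at the same vertex.

We distinguish these two uses through two global resources: the number of pawns Player 1 holds, and a set of pawns called fuses. During the simulation, refusing a write changes the number, and this can be punished. When Player 1 stops, a special passage forces Player 2 to grab a fuse and then raises the number. From then on, the mover at a memory vertex loses, so visiting that vertex reads its bit.

### 3.1 The level

The *level* of $(v,P)$ is $|P\setminus\{v\}|$. At level $\lambda$, Player 1 holds $\lambda+1$ pawns if he is the mover and $\lambda$ pawns otherwise. Each round transfers exactly one pawn away from the mover. This gives the following rule.

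**Level rule.** In one round, the level is unchanged if the mover changes. It falls by one if Player 1 remains the mover, and rises by one if Player 2 remains the mover.

### 3.2 The construction

Put
$$n=|X_1\cup X_2|,\qquad m=7n+1,\qquad e=2m-1=14n+1.$$

A *$j$-step* is a fresh path $u\to\gamma\to u'$, where $u$ is a $j$-vertex and $u'$ is a $\bar j$-vertex. The vertex $\gamma$ is untyped, has no other incident edges, and is called a *$j$-gate*. We call 1-steps *down-steps* and 2-steps *up-steps*. A *dip of depth $h$* consists of $h$ down-steps followed by $h$ up-steps, joined consecutively by links.

Add the following to the shared parts from Section 2.

**The meter.** There are 1-vertices $M$ and $M^+$, with
$$M\Rightarrow(\text{dip of depth }m)\Rightarrow M,\qquad M^+\Rightarrow(\text{up-step})\Rightarrow M.$$

**The fuse box.** A 1-vertex $B$ has an edge to each member of a set $Y$ of $2n$ untyped vertices, the *fuses*. Each fuse has a single outgoing edge, to an untyped vertex $z$. The successors of $z$ are $g_1$ and $g_2$.

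**Registers.** Each of the $2n$ literals $\ell$ has an untyped vertex $r_\ell$, its *register*. For $j=1,2$ there is a *write path*
$$W(\ell,j):\quad \mathit{in}_{\ell,j}\to r_\ell\to a_{\ell,j}\to b_{\ell,j}.$$
Here $\mathit{in}_{\ell,j}$ and $a_{\ell,j}$ are $\bar j$-vertices, and $b_{\ell,j}$ is a $j$-vertex. The purpose of this path is to hand $r_\ell$ to Player $j$.

The vertices $a_{\ell,j}$ and $b_{\ell,j}$ are *checkpoints*. Every checkpoint of type 1 has links to $B$ and to $M^+$. Every checkpoint of type 2 has a link to $M$. Following one of these links is a *challenge*.

**Turns.** For each literal $\ell$ over $X_j$, add
$$d_j\Rightarrow W(\ell,2)\Rightarrow W(\neg\ell,1)\Rightarrow q_{\bar j}.$$
This route represents making $\ell$ true. Choosing a literal that is already true represents a pass. Each write path occurs in exactly one route.

**Stopping.** There is a dip $\Delta$ of depth $3n$ and a 1-vertex $H$, with
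$$q_1\Rightarrow\Delta,\qquad q_2\Rightarrow\Delta,\qquad \Delta\Rightarrow H,$$
$$H\Rightarrow\Delta,\qquad H\Rightarrow M^+,\qquad H\Rightarrow(\text{up-step})\Rightarrow(\text{up-step})\Rightarrow\mathit{ev}.$$
For each clause $C$ and each literal $\ell\in C$, add the edge $v_C\to r_\ell$.

**Spares.** There are $e+3$ further vertices, each incident only to a self-loop.

Let $K_M$ and $K_\Delta$ be the sets of 1-gates in the meter and in $\Delta$. Then $K=K_M\cup K_\Delta$ is the set of all 1-gates, and
$$|K_M|=m,\qquad |K|=10n+1.$$

Initially Player 1 holds $q_{j_0}$, all of $K\cup Y$, the $n$ registers of literals false under $\alpha_0$, and $n$ spares. Player 2 holds everything else. The initial level is
$$(10n+1)+2n+n+n=e.$$
The game has $O(n+|F|)$ vertices and edges and is computable in polynomial time.

### 3.3 Careful play

A configuration is *irregular* if, for some $j$, the token is on a $j$-vertex or $j$-gate and the mover is Player $\bar j$. Otherwise it is *regular*. The initial configuration is regular.

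A *careful* strategy for Player $i$ maintains a *protected set* $S$ of gates, fuses and registers, all held by the opponent. The set $S$ includes every $\bar i$-gate still reachable from the token. The strategy obeys three rules.

- **(C1)** When the opponent moves to a typed vertex or to $z$, we take it.
- **(C2)** We never grab a pawn while it is in $S$.
- **(C3)** As the mover, we go to $g_i$ if there is an edge to it, and we never go to $g_{\bar i}$. From $r_\ell$ we go to $a_{\ell,i}$.

Protected pawns therefore stay with the opponent.

If the opponent moves to a vertex that is protected or already ours, we must grab some other pawn outside $S$. Call this an *idle grab*. It is available under the following conditions, where $\lambda$ is the level before the opponent's move.

- **(I1)** For Player 1, it suffices that $\lambda\le e+2$. He then holds at most $e+2$ pawns, so Player 2 holds a spare.
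- **(I2)** For Player 2, it suffices that $\lambda\ge|S|$. Player 1 then holds $\lambda+1>|S|$ pawns.

We will check these conditions for each strategy used.

**Lemma 5.** If we play carefully from a regular configuration, we can force a win from the first irregular configuration, should one occur.

*Proof.* Let $u$ be the position of the token in that configuration. There are four cases.

1. *$u$ is a $\bar i$-vertex and we are the mover.* We escape to $g_i$.
2. *$u$ is an $i$-gate and the opponent is the mover.* The opponent must move to a $\bar i$-vertex. We take it and escape to $g_i$.
3. *$u$ is a $\bar i$-gate and we are the mover.* This is impossible because $u$ is protected.
4. *$u$ is an $i$-vertex and the opponent is the mover.* By (C1), we made the preceding move. Every predecessor of $u$ is a $\bar i$-vertex, a $\bar i$-gate or a register. The first two are excluded because the preceding configuration was regular. From a register we move to a $\bar i$-vertex by (C3). So this case is impossible too. ∎

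When analysing a careful strategy, we may therefore assume that the play stays regular. We may also assume that the opponent never uses an escape edge, since in a regular play that edge leads to $g_i$. Such plays have three properties.

- The sinks $g_1,g_2$ can be reached only through $z$.
- If Player $j$ is the mover at $r_\ell$, the next vertex is $a_{\ell,j}$. For $j=i$ this is (C3). If the opponent instead went to $a_{\ell,i}$, we would take it and the configuration would be irregular.
- By the level rule, each down-step lowers the level by one and each up-step raises it by one. Until the token leaves $B$, the level changes elsewhere only when a player moves to a register and remains the mover.

### 3.4 The two tests

**Lemma 6.** Consider a regular configuration.

**(a)** At $B$, Player 1 wins if Player 2 holds a fuse. Otherwise Player 2 wins.

**(b)** At $M$, suppose Player 2 holds all 2-gates. Player 1 wins if the level is at most $e$. He also wins if the level is $e+1$ and Player 2 holds a member of $K_M$.

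**(c)** At $M$, Player 2 wins if the level is at least $e+1$ and Player 1 holds all of $K_M$.

*Proof.* (a) If Player 2 holds a fuse, Player 1 moves to it. Player 2 must then move to $z$, which Player 1 takes, and he wins. If Player 1 holds all fuses, Player 2 answers his move to a fuse by grabbing $B$. He must then move to $z$, which she takes, and she wins.

(b) Player 1 plays carefully, protecting every gate that Player 2 holds or acquires. A regular play circles the meter without exceeding its starting level, so (I1) holds. If Player 2 ever holds a gate of $K_M$, she keeps it. The play then becomes irregular no later than the next visit to that gate, and Lemma 5 applies. This proves the second assertion.

Now suppose the starting level is at most $e=2m-1$. At the end of the $m$-th down-step, Player 2 is the mover and the level is at most $m-1$. Player 1 then holds fewer than $m$ pawns, so Player 2 holds a gate of $K_M$. The preceding argument applies.

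(c) Player 2 plays carefully with $S=K_M$, which contains all reachable 1-gates. In a regular play the level is always at least $e+1-m=m=|S|$, so (I2) holds. Such a play circles the meter forever and avoids $g_1$. ∎

### 3.5 Simulating the formula game

Fix a winning strategy for Player $i$ in the formula game. We play carefully. We follow that strategy at $d_i$, and also at $q_1,q_2$ if $i=1$.

We keep a *ledger* that assigns each register to a player, initially its holder. When the token moves from $\mathit{in}_{\ell,j}$ to $r_\ell$ and Player $j$ becomes the mover, the ledger assigns $r_\ell$ to Player $j$. If Player $\bar j$ remains the mover instead, we say that Player $j$ *refuses* the write.

The protected set is as follows.

- If $i=1$, it consists of all gates, fuses and registers currently held by Player 2.
- If $i=2$, it consists of $K\cup Y$ and the registers that the ledger assigns to Player 1. In this case $|S|\le(10n+1)+2n+2n=e$.

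There is one exception. When the opponent moves from $\mathit{in}_{\ell,i}$ to $r_\ell$, we remove $r_\ell$ from $S$ and take it. Thus we never refuse. We challenge during the simulation only after a refusal by the opponent.

Until a refusal, a challenge or a stop occurs, the following invariants hold.

1. The level is $e$, so (I1) or (I2) holds as required.
2. Every register that the ledger assigns to the opponent is held by the opponent and is protected.
3. At $q_1$ and $q_2$, the ledger assigns $r_\ell$ to Player 2 exactly when $\ell$ is true in the simulated play.

The first holds because the movers alternate. The second holds because a register is assigned only to a player who holds it at that moment, and we grab it back only when it is reassigned to us. The third follows from the definition of the turn routes.

We next show that a refusal or a challenge by the opponent lets us win.

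**Case $i=1$.** A refusal by Player 2 leaves us as the mover at some $r_\ell$, at level $e-1$. Hence any challenge by Player 2, with or without a preceding refusal, reaches $M$ at level at most $e$. We win by Lemma 6(b).

After a refusal we move to $a_{\ell,1}$. If Player 2 does not challenge there, we challenge from $b_{\ell,1}$ to $M^+$. We reach $M$ at level $e$ and win by Lemma 6(b). All levels on the way are at most $e$, so (I1) holds.

**Case $i=2$.** A refusal by Player 1 leaves us as the mover at some $r_\ell$, at level $e+1$. Any challenge by Player 1, with or without a preceding refusal, either reaches $B$ or reaches $M$ through $M^+$ at level at least $e+1$. He still holds $K\cup Y$, so we win by Lemma 6(a) or 6(c).

After a refusal we move to $a_{\ell,2}$. If Player 1 does not challenge there, we challenge from $b_{\ell,2}$ to $M$. We arrive at level $e+1$ and win by Lemma 6(c). All levels on the way to $B$ or $M$ are at least $e$, so (I2) holds.

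We may thus assume that the formula game is simulated faithfully. If $i=1$, we eventually stop with $F$ true. If $i=2$, either the simulation continues forever and we win, or Player 1 stops with $F$ false. After a stop, the token enters $\Delta$ at level $e$.

### 3.6 After the stop

**Case $i=1$, with $F$ true.** We continue to protect every gate, fuse and register held by Player 2. All levels below are at most $e+2$, so (I1) holds.

At the end of the last down-step of $\Delta$, Player 2 is the mover. The number of pawns we hold is therefore
$$e-3n=11n+1<12n+1=|K\cup Y|.$$
So Player 2 holds some $p\in K\cup Y$, and she keeps it. The token then reaches $H$ at level $e$, where we act according to $p$.

- If $p\in K_\Delta$, we enter $\Delta$ again. The play becomes irregular no later than the visit to $p$, and we win by Lemma 5.
- If $p\in K_M$, we go through $M^+$ and reach $M$ at level $e+1$. We win by Lemma 6(b).
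- If $p\in Y$, we go to $\mathit{ev}$, arriving at level $e+2$. Player 2 chooses a clause $C$, and we move from $v_C$ to $r_\ell$ for a true literal $\ell\in C$. By the invariants, Player 2 holds $r_\ell$, so she is the mover there. The next vertex is $a_{\ell,2}$, a checkpoint of type 1. We challenge to $B$ and win by Lemma 6(a).

**Case $i=2$, with $F$ false.** We release the fuses and protect
$$S=K\cup\{r_\ell:\ell\text{ is false}\},\qquad |S|=11n+1=e-3n.$$
Every traversal of $\Delta$ starts and ends at level $e$ and stays at level at least $e-3n$. Hence (I2) holds throughout. There are three possibilities.

- Player 1 repeats $\Delta$ forever. Then we win.
- He goes from $H$ to $M^+$. The token reaches $M$ at level $e+1$, and we win by Lemma 6(c).
- He goes to $\mathit{ev}$, arriving at level $e+2$. We choose a false clause $C$. He moves from $v_C$ to some $r_\ell$ with $\ell$ false, so $r_\ell\in S$. We make an idle grab, he remains the mover, and the level becomes $e+1$. The next vertex is $a_{\ell,1}$, a checkpoint of type 2. We challenge to $M$ and win by Lemma 6(c).

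In all cases the winner of the formula game wins the pawn game. This proves Theorem 1. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1 A common frame

Start again from the shared parts in Section 2. For each literal $\ell$ there will be a 1-vertex $T_\ell$ that starts a test, and a gadget $\mathrm{Flip}_\ell$ with typed first and last vertices. Add the following:

- links $q_j\Rightarrow\mathit{ev}$ for stopping and $d_j\Rightarrow q_{\bar j}$ for passing;
- links $v_C\Rightarrow T_\ell$ for $\ell\in C$;
- for each literal $\ell$ over $X_j$, a $\bar j$-vertex $w_\ell$ with
$$d_j\Rightarrow w_\ell\Rightarrow\mathrm{Flip}_\ell\Rightarrow q_{\bar j};$$
- for the same $\ell$, an *objection* link from $w_\ell$, leading to $T_\ell$ if $j=2$ and to $T_{\neg\ell}$ if $j=1$.

Call the non-escape edges described so far *frame edges*. Write $\alpha[\ell]$ for the assignment obtained from $\alpha$ by making $\ell$ true.

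**Lemma 7.** Let Player $i$ win the formula game. Suppose that, for each assignment $\alpha$, certain configurations are designated *$\alpha$-good*. In each of them, the token is on a typed vertex whose type is the mover. Suppose the initial configuration is $\alpha_0$-good and the following hold from every $\alpha$-good configuration.

- **(A)** If the token moves along a frame edge, we can ensure that we win or that the next configuration is $\alpha$-good.
- **(B)** At the first vertex of $\mathrm{Flip}_\ell$, with $\ell$ false under $\alpha$, we can force a win or an $\alpha[\ell]$-good configuration at its last vertex.
- **(C)** At $T_\ell$, we win if $i=1$ and $\ell$ is true, or if $i=2$ and $\ell$ is false.

Then Player $i$ wins the pawn game.

*Proof.* We follow our formula-game strategy, moving to $w_\ell$ when it makes a false literal $\ell$ true. If the opponent objects, we win by (C). If the opponent moves to $w_\ell$ for a literal that is already true, we object and win by (C). Otherwise we do not object. An opponent who uses an escape edge loses immediately.

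By (A) and (B), we therefore win or the formula game is simulated faithfully. An infinite simulation is possible only if $i=2$, and then we win. After a stop, if $i=1$, we choose a true literal in the opponent's chosen clause. If $i=2$, we choose a false clause. In both cases we win by (C). ∎

### 4.2 Optional grabbing with two vertices per pawn

For each variable $x$, introduce three *data pawns* $x^0,x^1,x^2$. For $p=x^h$, write $p^+=x^{(h+1)\bmod 3}$. Each data pawn $p$ owns two untyped vertices, $r_p$ and $y_p$. Every other vertex has a private pawn.

An assignment prescribes the holders of $(x^0,x^1,x^2)$ to be
$$(2,1,2)\text{ if }x\text{ is true},\qquad (1,2,1)\text{ if }x\text{ is false}.$$
Initially the data pawns are held as $\alpha_0$ prescribes, and Player 1 holds all other pawns.

Add edges $y_p\to z$, where $z$ is untyped and has successors $g_1,g_2$. Add $T_x\to y_{x^0}$ and $T_{\neg x}\to y_{x^1}$.

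For each data pawn $p$ and each $j$, add a path
$$W(p,j):\quad \mathit{in}_{p,j}\to r_p\to a_{p,j}\to b_{p,j}$$
and an edge $b_{p,j}\to y_{p^+}$. As before, $\mathit{in}_{p,j}$ and $a_{p,j}$ have type $\bar j$, and $b_{p,j}$ has type $j$. With fresh 1-vertices $f_\ell$, put
$$\mathrm{Flip}_x=W(x^0,2)\Rightarrow W(x^1,1)\Rightarrow W(x^2,2)\Rightarrow f_x,$$
$$\mathrm{Flip}_{\neg x}=W(x^0,1)\Rightarrow W(x^1,2)\Rightarrow W(x^2,1)\Rightarrow f_{\neg x}.$$

Call a configuration at a $j$-vertex $\alpha$-good if Player $j$ is the mover and the opponent holds every data pawn that $\alpha$ prescribes to the opponent. We verify the conditions of Lemma 7, making no grabs other than those stated.

**(A)** When the opponent moves to an $i$-vertex, we take it. When we move to a $\bar i$-vertex, either the opponent becomes the mover or we escape to $g_i$. We grab no data pawn, so goodness is preserved. The same argument covers edges between typed vertices inside the gadgets.

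**(C)** We use the following observation.

> (∗) If the token moves to $y_p$ while the opponent holds $p$, we win.

Indeed, we leave $p$ with the opponent, who must move to $z$. We take $z$ and move to $g_i$. In both cases of (C), the tested pawn is prescribed to the opponent, so (∗) applies.

**(B)** Keep a ledger that starts with the holders prescribed by $\alpha$ and reassigns $p$ to Player $j$ in $W(p,j)$. In $\mathrm{Flip}_x$, its entries for $x$ run through
$$(1,2,1),\quad(2,2,1),\quad(2,1,1),\quad(2,1,2).$$
In $\mathrm{Flip}_{\neg x}$ the sequence is the same with 1 and 2 exchanged. In both sequences, *the ledger assigns $p^+$ to Player $j$ during $W(p,j)$*.

We maintain that the opponent holds every pawn that the ledger assigns to the opponent.

In $W(p,i)$, the opponent moves to $r_p$. We take it, move to $a_{p,i}$, and continue along the gadget.

In $W(p,\bar i)$, the opponent holds $p^+$, and we move to $r_p$. There are two cases.

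- We remain the mover. We then move to $a_{p,i}$, take $b_{p,i}$ when the token arrives there, and move to $y_{p^+}$. We win by (∗).
- The opponent becomes the mover, and hence holds $p$, as the updated ledger requires. If the opponent moves to $a_{p,i}$, we take it and escape to $g_i$. Otherwise the token passes through $a_{p,\bar i}$ to $b_{p,\bar i}$. A move from there to $y_{p^+}$ loses for the opponent by (∗), so the token continues along the gadget.

Thus we win or reach $f_\ell$ in an $\alpha[\ell]$-good configuration. The construction is polynomial, so Lemma 7 proves Theorem 2. ∎

### 4.3 Grab-or-give with two owners per vertex

Use a pawn $\tau$ and one pawn $p_\ell$ for each literal $\ell$. Unless stated otherwise, each vertex is owned by $\tau$ alone.

The gadget $\mathrm{Flip}_\ell$ is a path of four vertices. Their types are $1,2,1,2$, and their respective sole owners are
$$\tau,\quad p_{\neg\ell},\quad p_\ell,\quad\tau.$$
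The vertex $T_\ell$ has an edge to an untyped vertex $z_\ell$. This vertex is owned by both $\tau$ and $p_\ell$, and its successors are $g_1,g_2$.

A configuration at a $j$-vertex is $\alpha$-good if Player $j$ is the mover and Player 1 holds $p_\ell$ exactly for the literals $\ell$ true under $\alpha$. Initially Player 1 holds exactly $\tau$ and the pawns of the literals true under $\alpha_0$.

Suppose Player $j$ moves to a $\bar j$-vertex whose sole owner Player $j$ holds. Then Player $\bar j$ must grab exactly that pawn. After any other transfer, Player $j$ remains the mover and escapes to $g_j$. We always make these forced grabs, and we win if the opponent fails to make one.

**(A)** Both ends of a frame edge are owned by $\tau$ alone. The forced transfer is therefore a grab of $\tau$, which preserves goodness.

**(B)** At the first vertex, Player 1 holds $\tau$ and $p_{\neg\ell}$, and Player 2 holds $p_\ell$. All three transfers are forced: Player 2 grabs $p_{\neg\ell}$, Player 1 grabs $p_\ell$, and Player 2 grabs $\tau$. The resulting configuration is $\alpha[\ell]$-good.

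**(C)** Player 1 holds $\tau$ when he moves from $T_\ell$ to $z_\ell$. If $\ell$ is true, he holds both owners of $z_\ell$. He is then still the mover after any single transfer, and he wins. If $\ell$ is false, Player 2 grabs $\tau$, holds both owners, and wins.

The construction is polynomial, so Lemma 7 proves Theorem 3. ∎

## 5. Proof of Theorem 4

Deciding the truth of $\Phi=Q_1x_1\cdots Q_nx_n\,F$, with $F$ in CNF, is PSPACE-complete [SM]. We follow the OMVPP reduction of [AGG], replacing each jointly owned clause vertex by a choice of a literal. This section does not use typed vertices.

The vertices are $g_1,g_2$, the vertices $u_1,\dots,u_{n+1}$, a vertex $v_C$ for each clause, and two vertices $c_\ell,y_\ell$ for each literal. Besides the two sink loops, the edges are:

- $u_h\to c_\ell$, $c_\ell\to u_{h+1}$ and $c_\ell\to g_2$, for $h\le n$ and $\ell\in\{x_h,\neg x_h\}$;
- $u_{n+1}\to v_C$ for each clause $C$, and $v_C\to y_\ell$ for $\ell\in C$;
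- $y_\ell\to g_1$ and $y_\ell\to g_2$ for each literal $\ell$.

A pawn $p_\ell$ owns $c_\ell$ and $y_\ell$. Every other vertex has a private pawn. Initially Player 1 holds exactly the pawns of the vertices $v_C$ and of the vertices $u_h$ with $Q_h=\exists$. The token starts at $u_1$, and $k=n$. We interpret a visit to $c_\ell$ as making $\ell$ true.

**Suppose $\Phi$ is true.** Player 1 follows a winning existential strategy and grabs $p_\ell$ whenever the token arrives at $c_\ell$. With $n$ grabs he reaches $u_{n+1}$, and the chosen assignment satisfies $F$. In the clause selected by Player 2 he chooses a true literal $\ell$. He holds $p_\ell$, so he moves from $y_\ell$ to $g_1$.

**Suppose $\Phi$ is false.** Whenever she is the mover, Player 2 acts as follows:

- at a universal vertex $u_h$, she follows a winning universal strategy;
- at $u_{n+1}$, she chooses a false clause if there is one;
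- at $c_\ell$ or $y_\ell$, she moves to $g_2$.

Assume that a play consistent with this strategy reaches $g_1$. Then Player 1 was the mover at all $n$ visited vertices $c_{\ell_1},\dots,c_{\ell_n}$. Their pawns are distinct and initially held by Player 2. His grabs in the entire play are therefore exactly $p_{\ell_1},\dots,p_{\ell_n}$.

It follows that Player 2 was the mover at every universal vertex and at $u_{n+1}$. Hence the assignment falsifies $F$, and she chose a false clause. The play then reached $y_\ell$ for a false literal $\ell$. Player 1 never grabbed $p_\ell$, so Player 2 moved to $g_2$, a contradiction.

Thus Player 1 wins if and only if $\Phi$ is true. The construction is polynomial and meets the stated restrictions, which proves Theorem 4. ∎
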